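\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\hd}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Rm}{{\rm Rm}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cT}{{\cal T}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf On long-time existence and convergence for the flow\\
of static metrics without symmetry}

\bigskip
{\bf Abstract}
\end{center}

\noindent List's flow couples the Ricci flow to a heat equation so that its fixed points are the static vacuum metrics of general relativity. We study it in three dimensions with no symmetry assumption. For arbitrary initial data on a closed or asymptotically flat orientable manifold, we construct a List flow with surgery that exists for all time. If the data are asymptotically flat and $R\ge|\nabla u|^2$, then finitely many surgeries suffice, and afterwards each end converges at a polynomial rate to Euclidean space with a constant scalar field. This settles, with surgery and under the natural energy condition, the boundary-free test case of the flow approach to Bartnik's static minimization problem. The main new estimates are a Hamilton--Ivey inequality for the coupled system, a gradient bound that survives surgery, and a bound on the entropy lost in a surgery that is uniform over all scales.

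\section{Introduction}

\subsection{List's flow}

The Ricci flow became a tool for arbitrary three-manifolds when Hamilton and Perelman learned how to continue it past singularities. General relativity supplies a closely related flow, and our aim is to take the same step for it.

A four-dimensional static spacetime metric can be written as $-e^{\sqrt2u}(dx^0)^2+e^{-\sqrt2u}g$, where the Riemannian metric $g$ and the function $u$ live on a three-manifold $M$. In these variables the vacuum Einstein equations are $\Ric=du\otimes du$ and $\Delta u=0$. List \cite{List} introduced the associated parabolic system.

\hd{Definition 1.1.} A family $(g(t),u(t))$ is a {\it List flow} if
\[
\partial_tg=-2\Ric+2\,du\otimes du\ ,\qquad \partial_tu=\Delta u\ . \tag{1.1}
\]

\noindent The usual coupling constant has been absorbed into $u$. Up to the diffeomorphisms generated by $\nabla u$, this is the Ricci flow of $g+e^{2u}d\theta^2$ on $M\times S^1$. The role of scalar curvature is played by
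\[
S:=R-|\nabla u|^2\ .
\]

\subsection{Motivations}

Bartnik \cite{Bartnik} defined the mass of a bounded region by minimizing the ADM mass over its admissible extensions, and he conjectured that a static vacuum metric attains the minimum. This fails for some regions \cite{AJ}, but deforming an admissible metric to a static one remains a basic problem. Gulcev, Oliynyk and Woolgar \cite{GOW} discuss the use of List's flow for this purpose and single out a test case. When there is no inner boundary, the flow ought to carry asymptotically flat data to flat space. They assumed rotational symmetry and the absence of minimal spheres, and in three dimensions they proved immortality subject to a further bound on $\nabla u$ at the origin. They also described a possible obstruction to convergence, a long collapsing tube, suggested by a conjecture of Huisken and Ilmanen \cite{HI}. That conjecture has since been proved \cite{DS,WZ}, by elliptic methods that say nothing about the flow.

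The natural energy condition in this problem is $S\ge0$. If $\gamma$ is a metric and $V>0$ is a lapse, the data $g=V^2\gamma$, $u=\sqrt2\log V$ have $S=V^{-2}(R_\gamma-4\Delta_\gamma V/V)$. So an asymptotically flat metric with $R_\gamma\ge0$ yields data with $S=0$ on solving $4\Delta_\gamma V=R_\gamma V$, and then $u$ is nonconstant unless $R_\gamma\equiv0$.

For constant $u$ the system is the Ricci flow, which was studied on asymptotically flat manifolds in \cite{OW,DM}. The result closest to ours is due to Yu Li \cite{Li}: in three dimensions, if $R\ge0$, the Ricci flow converges to flat space after finitely many surgeries. For nonconstant $u$, List developed the local theory and the entropy, and M\"uller \cite{Muller} extended them to the Ricci-harmonic map flow. Global results for large data are known over a two-dimensional base \cite{LS,BR}. We know of no earlier construction of surgery over a three-dimensional base. The four-dimensional surgery theory of \cite{HamPIC,CZ1} requires positive isotropic curvature, which is not available here.

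\subsection{Overview and main results}

\noindent{\bf Definition 1.2.} A {\it List flow with surgery} consists of smooth List flows on consecutive time intervals whose endpoints do not accumulate. Each begins from the final data of its predecessor, altered by finitely many {\it operations} of two kinds. One may cut a thin neck and close the two sides with caps, as in subsection 3.2. Or one may discard a component diffeomorphic to a spherical space form, $S^2\times S^1$ or $\R P^3\#\R P^3$.

\hd{Theorem 1.3.} {\sl Let $(M,g_0,u_0)$ be orientable, three-dimensional, and either closed or asymptotically flat. Then it is the initial data of a List flow with surgery defined for all $t\ge0$.

Moreover, given $T<\infty$ and $\eps>0$ there are $r,\delta_0>0$ such that, for each $\delta\le\delta_0$ and all sufficiently small $h$, the flow on $[0,T]$ can be chosen as follows.
\begin{enumerate}
\item[(i)] Every cut is made along a $\delta$-neck with scalar curvature $h^{-2}$ at its centre.
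\item[(ii)] Near each point with $R\ge r^{-2}$, the rescaled data are $\eps$-close to a time slice of a $\kappa$-solution or of the standard solution of Ricci flow, with constant scalar field.
\end{enumerate}}

\noindent{\bf Theorem 1.4.} {\sl Suppose in addition that $M$ is connected and asymptotically flat of order $\sigma\in(0,1]$ with $N\ge1$ ends, and that $S\ge0$ initially. Then the flow can be chosen to have finitely many surgeries, to satisfy $S\ge0$, and to be noncollapsed on all scales, uniformly in time. For large $t$ the manifold is a disjoint union of $N$ copies of $\R^3$, and for every $\sigma'<\sigma$
\[
|\Rm|+|\nabla\nabla u|+|\nabla u|^2\le C\,t^{-1-\sigma'/2}\ . \tag{1.2}
\]
On each copy, $g(t)$ converges uniformly and smoothly to a complete flat metric, and $u(t)$ converges to a constant. If the smooth flow is immortal, these conclusions hold without surgery.}

\bigskip
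In particular, the collapsing tube does not occur. We do not treat an inner boundary, and we claim convergence only when $S\ge0$.

Three difficulties separate these theorems from the Ricci flow case. First, the curvature equation contains terms quadratic in $\nabla\nabla u$, of the same order as the terms that produce pinching. We absorb them by subtracting a multiple of $|\nabla u|^2$ from the curvature operator. Second, a surgery shrinks the metric and so increases $|\nabla u|$, and these increases could compound. We use a bound of the form $|\nabla u|^2\lesssim S^{1/2}$, and show that it is far from saturated on the necks that we cut. Third, convergence requires control of the entropy lost in a surgery at all scales at once.

The blow-up scheme of section 5 is Perelman's \cite{P1,P2}, with surgery performed before the singular time as in \cite{BBM}. We give its proofs, since the published statements cover only the Ricci flow. The idea of carrying entropy through surgeries is due to Q.~S.~Zhang \cite{Zhang}, and its use to show that surgeries cease is due to Li \cite{Li}.

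Section 2 collects the local theory. Section 3 describes the model geometries and the cut. Section 4 contains the a priori estimates, and section 5 treats regions of large curvature. The theorems are proved in section 6.

All manifolds are orientable and three-dimensional, and $\Delta=g^{ij}\nabla_i\nabla_j$. The curvature operator $\cM=Rg-2\Ric$ has trace $R$, and its eigenvalues are twice the principal sectional curvatures. Where $R>0$ we write $\rho:=R^{-1/2}$. Rescaling acts on $g$ and $t$ but not on $u$. Unnumbered constants $c,C$ may change from line to line.

\section{Preliminaries: asymptotic flatness and entropy}

\noindent{\bf Definition 2.1.} Complete smooth data $(M,g,u)$ are {\it asymptotically flat of order} $\sigma\in(0,1]$ if the complement of a compact set consists of finitely many ends, each identified with the exterior of a ball in $\R^3$, on which
\[
\partial^m(g_{ij}-\delta_{ij})=O(|x|^{-\sigma-m})\ ,\qquad \partial^{m+1}u=O(|x|^{-\sigma-1-m})\qquad(m\ge0)\ .
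\]
We allow finitely many components. We also allow there to be no ends, so that closed manifolds are included.

\bigskip
Let $D_t$ be the time derivative in orthonormal frames evolving by $\partial_te=(\Ric-du\otimes du)e$. Along (1.1) we have $\partial_tdV=-S\,dV$ and \cite{List}
\begin{align*}
(\partial_t-\Delta)|\nabla u|^2&=-2|\nabla\nabla u|^2-2|\nabla u|^4\ , \tag{2.1}\\
(\partial_t-\Delta)S&=2|\Ric-du\otimes du|^2+2(\Delta u)^2\ , \tag{2.2}\\
(D_t-\Delta)\cM&=\cM^2+\cM^\#+{\cal E}\ ,\quad |{\cal E}|\le C_*\big(|\nabla\nabla u|^2+|\cM||\nabla u|^2\big)\ . \tag{2.3}
\end{align*}
Here $C_*\ge1$ is universal and $\cM^\#$ is the adjugate of $\cM$. No third derivatives of $u$ appear in ${\cal E}$. Indeed, by the Gauss equation, the variation of $R_{ijkl}$ in the direction $du\otimes du$ is quadratic in $\nabla\nabla u$, and the motion of the frame contributes the other term.

Put $\cT:=(\cM,\nabla\nabla u,du\otimes du)$ and $\Phi:=|\cT|$. Differentiating the heat equation gives
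\[
(D_t-\Delta)\cT=\cT*\cT\ ,\qquad\hbox{hence weakly}\qquad(\partial_t-\Delta)\Phi\le C\Phi^2\ , \tag{2.4}
\]
where $*$ denotes a sum of contractions.

\hd{Proposition 2.2 (List).} {\sl (i) Asymptotically flat data generate a List flow that remains asymptotically flat of the same order. It can be continued as long as $|\Rm|$ is bounded.

(ii) Suppose that a relatively compact ball of radius $s$ flows for time $s^2$ with $|\Rm|+|\nabla u|^2\le Ks^{-2}$. Then $|\nabla^m\cT|\le C(m,K)s^{-2-m}$ at its centre at the final time. If $\cT$ and its derivatives are bounded initially, such bounds hold for all times down to the initial one.}

\hd{Proof.} Existence and interior estimates are in \cite{List}; see also \cite{Muller}. We indicate why they hold in the form stated. The Hessian obeys
\[
(\partial_t-\Delta)|\nabla\nabla u|^2\le-2|\nabla^3u|^2+C(|\Rm|+|\nabla u|^2)|\nabla\nabla u|^2\ .
\]
Together with (2.1), this lets Shi's local argument for the pair $(\Rm,\nabla\Rm)$ be applied to the pair $(du,\nabla\nabla u)$. So $\Phi$ is locally bounded, and Shi's induction applies to (2.4), with or without initial bounds \cite[Ch.~3]{MT}. Continuation follows, since $|\nabla u|$ is bounded by (2.1). Finally, the maximum principle with barrier $Ce^{Ct}|x|^{-2-\sigma-m}$ shows inductively that $\nabla^m\cT$ keeps its decay, and integration of (1.1) preserves Definition 2.1. \qed

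\bigskip
Hamilton's compactness theorem therefore applies to noncollapsed List flows with local bounds on $|\Rm|+|\nabla u|^2$. If $|\nabla u|\to0$ along the sequence, then $du\to0$ smoothly and the limit is a Ricci flow.

For compactly supported Lipschitz $\phi$ and $\tau>0$, define
\begin{gather*}
E(\phi):=\int\big(4|\nabla\phi|^2+S\phi^2\big)\ ,\qquad H_\tau(\phi):=\int\phi^2\Big(\log\big[(4\pi\tau)^{3/2}\phi^2\big]+3\Big)\ ,\\
\mu(g,u,\tau):=\inf\Big\{\tau E(\phi)-H_\tau(\phi):\ \textstyle\int\phi^2=1\Big\}\ .
\end{gather*}
Normalizing $\phi$ shows that
\[
\tau E(\phi)-H_\tau(\phi)\ge m\,\mu(g,u,\tau)\qquad\hbox{if } m:=\textstyle\int\phi^2\le1\ . \tag{2.5}
\]

\noindent{\bf Proposition 2.3.} {\sl (i) Along an asymptotically flat List flow, $\mu(g(t),u(t),\tau_0-t)$ is nondecreasing.

(ii) If $\mu(g,u,\tau)\ge-A$ for $\tau\le s_0^2$, then $g$ is $\kappa(A)$-noncollapsed on scales up to $s_0$. That is, a ball of radius $s\le s_0$ on which $|\Rm|\le s^{-2}$ has volume at least $\kappa s^3$.

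(iii) Let $g$ be complete and connected, with $\Rm$ and $\nabla u$ bounded. If $\mu(g,u,\tau)\ge0$ for all $\tau$, then $g$ is Euclidean and $u$ is constant.}

\hd{Proof.} (i) Let $\tau=\tau_0-t$, and let $\phi^2=(4\pi\tau)^{-3/2}e^{-F}$ solve $(\partial_t+\Delta-S)\phi^2=0$. List's formula \cite{List} states that the derivative of $\tau E-H_\tau$ is
\[
2\tau\int\Big(\big|\Ric-du\otimes du+\nabla\nabla F-\tfrac{g}{2\tau}\big|^2+\big(\Delta u-\langle\nabla u,\nabla F\rangle\big)^2\Big)\phi^2\ .
\]
When there are ends, it suffices to use final data equal to a multiple of $e^{-|x|}$ near infinity. Then $e^{|x|}\phi^2$ solves a uniformly parabolic equation with bounded coefficients. So $F-|x|$ and its derivatives stay bounded near infinity, which justifies the integrations by parts.

Since $S\le R$, Perelman's entropy $\mu(g,0,\tau)$ is at least $\mu(g,u,\tau)$. Thus (ii) follows from \cite[\S4]{P1}. In (iii), $g$ is Euclidean by the rigidity of Perelman's entropy \cite[\S4]{Wang}. A Gaussian $\phi$ then gives $\mu(g,u,\tau)\le-\tau\int|\nabla u|^2\phi^2$, so $u$ is constant. \qed

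\section{Models and surgery}

\subsection{The model geometries}

Let $g_{\rm cyl}$ be the round cylinder $S^2\times\R$ with $R=1$ and axial coordinate $\zeta$. Put $f(\zeta)=e^{-1/\zeta}$ for $\zeta>0$ and $f=0$ otherwise. Fix a small $\zeta_1>0$, as required in Proposition 4.2. Let $g_{\rm st}$ be a complete rotationally symmetric metric on $\R^3$ that equals $e^{-2f}g_{\rm cyl}$ for $\zeta\le2\zeta_1$, has positive curvature beyond $\zeta=0$, and is round near its centre, the {\it tip}. Fix $Z\ge1$ so that the compact part $\{\zeta\ge0\}$ has diameter at most $Z$ and $Z^{-1}\le R\le Z$. The Ricci flow starting from $g_{\rm st}$ is the {\it standard solution}.

A $\kappa$-{\it solution} is a complete nonflat ancient Ricci flow with bounded nonnegative curvature that is $\kappa$-noncollapsed on all scales.

\hd{Definition 3.1.} A {\it model} $(Y,\gamma,p)$ is a pointed time slice of a $\kappa$-solution, for any $\kappa$, or of the standard solution, scaled so that $R(p)=1$. A point $x$ of $(M,g,u)$ is $\eta$-{\it canonical} if for some model there is an embedding $\psi:B(p,1/\eta)\to M$ with $\psi(p)=x$ and
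\[
\|R(x)\psi^*g-\gamma\|_{C^{[1/\eta]}}+\|\psi^*du\|_{C^{[1/\eta]}}<\eta\ .
\]
If this holds with $\gamma=g_{\rm cyl}$ on $S^2\times(-1/\eta,1/\eta)$ and $p\in\{\zeta=0\}$, the image is an $\eta$-{\it neck} with {\it centre} $x$ and {\it scale} $\rho(x)$.

\bigskip
The following facts concern the Ricci flow alone. See \cite[\S\S1--2]{P2}, \cite[\S\S59--66]{KL} and \cite[Chs.~9, 12]{MT}, and \cite{CZ2} for uniqueness.

\hd{Proposition 3.2 (Perelman).} {\sl (i) The standard solution exists on $[0,1)$. On compact subintervals it has bounded curvature and is the only complete solution with this property and these initial data. It has positive sectional curvature for $t>0$, and $R\ge c/(1-t)$.

(ii) In every model, $|\nabla^m\Rm|\le C(m,A)$ on $B(p,A)$. Unless the model has constant curvature, $B(p,1)$ has a universal lower volume bound.

(iii) For each $\eps_0>0$ there is $L$ such that, in every model, $p$ has a neighbourhood $U\subset B(p,L)$ on which $L^{-1}\le R\le L$, of one of three types. It is an $\eps_0$-neck centred at $p$; or a {\rm cap}, meaning a copy of $B^3$ or $\R P^3\setminus\bar B^3$ whose end is an $\eps_0$-neck not containing $p$; or all of $Y$, which is then diffeomorphic to a spherical space form.}

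\bigskip
We fix $\eps_0$ small enough for Proposition 3.3 below, and so that:
\begin{enumerate}
\item[(N1)] At the centre of a $2\eps_0$-neck, $|\nabla\rho|\le1/40$.
\item[(N2)] If there is an $\eps_0$-neck of scale $\rho$, then $\mu(g,u,\rho^2)\le-1/5$.
\item[(N3)] For $t\le1/2$, no point of the standard solution within distance $30Z$ of the tip is the centre of a $2\eps_0$-neck.
\end{enumerate}
For (N2), the function $\phi^2=ce^{-\zeta^2/4}$ on the cylinder has $E-H_1=\log2-1<-1/5$, and it can be cut off. For (N3), such a neck would contain the tip, where the curvature is positive.

\hd{Proposition 3.3.} {\sl The following hold if $\eps_0$ is small.

(i) A closed connected manifold, each point of which has after rescaling a neighbourhood as in Proposition 3.2(iii), is of one of the types in Definition 1.2.

(ii) A complete noncompact manifold of nonnegative sectional curvature does not contain $2\eps_0$-necks of arbitrarily small scale.

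(iii) No manifold of nonnegative curvature contains a minimizing geodesic $\gamma:[0,\ell)\to Y$, with $\ell<\infty$, that has all of these properties: $R\to\infty$ along $\gamma$; each $\gamma(s)$ is the centre of a $2\eps_0$-neck; and each ball $B(\gamma(s),\rho)$ is the final slice of a Ricci flow of duration $c\rho^2$ with curvature between $0$ and $C\rho^{-2}$. Here $\rho=\rho(\gamma(s))$, and $c,C$ are independent of $s$.}

\hd{Proof.} Part (i) is in \cite[Appendix]{MT}, and (ii) is \cite[Prop.~2.2]{CZ1}. Part (iii) is the cone argument of \cite[\S12.1]{P1}; see \cite[\S52]{KL}. As it is not stated separately there, we give a proof.

The necks form a tube, whose completion adds one point at the thin end. Let $w$ be the distance to that point. By (N1), $\rho\le w/40$ along $\gamma$. Hence the volume of $\{s<w<2s\}$ is at most $Cs^3$. Laplacian comparison gives $\Delta w\le2/w$, that is, $\Delta(1/w)\ge0$ as a measure. So $s^{-2}{\rm area}\{w=s\}$ increases as $s\searrow0$, and by the volume bound it has a finite positive limit.

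This has two consequences. There are points on $\gamma$ with $w\to0$ and $\rho\ge cw$, and the mass of $\Delta(1/w)$ on $\{s<w<2s\}$ tends to zero with $s$. Rescale at those points and pass to a smooth local limit. In it $1/w$ is harmonic and $|\nabla w|=1$, so Bochner's formula gives $\nabla\nabla w^2=2g$. The limit is thus a nonflat piece of a cone. It is also the final slice of a Ricci flow with nonnegative curvature, which contradicts Hamilton's strong maximum principle \cite[Ch.~4]{MT}. \qed

\hd{Lemma 3.4.} {\sl There are $L,C_1\ge1$ such that the following holds for all small $\eps$. Each $2\eps$-canonical point $x$ of a List flow has, after rescaling by $R(x)$, a neighbourhood $U$ as in Proposition 3.2(iii). Moreover:
\begin{enumerate}
\item[(i)] $|\nabla\rho|\le C_1$ and $|\partial_t\rho^2|\le C_1$ at $x$.
\item[(ii)] Suppose that $x$ lies on a path with both endpoints outside $U$, which minimizes length for $g$, or for a metric equal to $Rg$ on $U$. Then $x$ is the centre of an $\eps_0$-neck.
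\end{enumerate}}

\noindent{\bf Proof.} Apply Proposition 3.2(iii) with $\eps_0/2$ and enlarge $L$. Part (i) follows from Proposition 3.2(ii) and the trace of (2.3). In (ii), $U$ is not a whole component. If it were a cap, the path would traverse the neck at its end twice, and an arc in a cross-section would shorten it. \qed

\bigskip
We fix such an $\eps$, as small as we wish. Note that a point lies outside $U$ if its distance from $x$ is at least $L\rho(x)$, or if its scalar curvature differs from $R(x)$ by a factor greater than $L$.

\subsection{Cutting a neck}

A {\it cutting neck} is a $\delta$-neck of scale $h\le1$ on which also
\[
|\nabla u|^2\le\delta/h\ . \tag{3.1}
\]
Fix $Z_0\ge1$ so that the part $|\zeta|\le Z_0$ of the cylinder has volume at least $2\,{\rm vol}_{g_{\rm st}}\{\zeta\ge0\}+2$. To {\it cut} the neck, we remove this part and attach a cap to each side, following Hamilton \cite{HamPIC}.

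On one side, translate $\zeta$ so that the retained half is $\zeta<0$. The new data are
\[
(g^+,u^+)=\begin{cases}(e^{-2f}g,\ u)&\hbox{for }\zeta\le\zeta_1\ ,\\ (h^2g_{\rm st},\ u(\hbox{centre}))&\hbox{beyond }\zeta=2\zeta_1\ ,\end{cases}
\]
interpolated by a fixed cutoff function in between. The other side is treated symmetrically. We regard the points of the two regions $\{\zeta\ge0\}$ as new points, {\it born} at this cut. At all other points $g$ and $u$ are unchanged.

As $\delta\to0$, the data $(h^{-2}g^+,du^+)$ approach $(g_{\rm st},0)$ in every $C^m$ norm, uniformly on the ball of radius $1/(2\delta)$ about either tip. So for small $\delta$ the cut removes volume at least $h^3$, and at the new points
\[
(2Z)^{-1}\le h^2R\le2Z\ ,\qquad|\nabla u^+|^2\le C\delta/h\ . \tag{3.2}
\]
The last bound holds because, by (3.1), $u$ oscillates by at most $C\sqrt{\delta h}$ on the removed part.

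\hd{Lemma 3.5.} {\sl Let $\delta$ be small, depending on $\eps$, and let $K>0$. If every point with $R\ge K$ is $\eps$-canonical before a cut, the same is true after it.}

\hd{Proof.} Points within distance $h/(4\delta)$ of a new tip are modelled on $g_{\rm st}$. Let $x$ be any other point with $R\ge K$, and suppose that the image of its model ball meets the removed part. Then $\rho(x)\ge\eps h/(10\delta)$. But Proposition 3.2(ii) gives $h^{-2}\le C(\eps)R(x)$, which is a contradiction for small $\delta$. So the model ball is unaffected. \qed

\section{A priori bounds}

\subsection{Curvature pinching}

Define the modified curvature operator
\[
\cN:=\cM-C_*|\nabla u|^2\,{\rm Id}\ ,
\]
and let $-X$ be its least eigenvalue. Given $X_1>0$, put $\Psi(X)=X(\log(X/X_1)-1)$ for $X\ge X_1$, and $\Psi(X)=-X_1$ for $X\le X_1$. This function is convex and nondecreasing. We call the data {\it pinched}, with constants $a\ge0$, $b\ge1$ and $X_1$, if
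\[
S\ge-a\ ,\qquad|\nabla u|^2\le b\,(S+a+1)^{1/2}\ ,\qquad\tr\cN>\Psi(X)\ . \tag{4.1}
\]
Any asymptotically flat data are pinched for suitable $a,b$ and all large $X_1$, and we take $a=0$ if $S\ge0$. The last inequality is modelled on that of Hamilton \cite{HamForm} and Ivey \cite{Ivey}.

\hd{Proposition 4.1.} {\sl If $X_1$ is large enough, depending on $a$ and $b$, then (4.1) is preserved by asymptotically flat List flows.}

\hd{Proof.} By (2.2), $S$ is a supersolution of the heat equation. So is the increasing concave function $(S+a+1)^{1/2}$ of $S$, while $|\nabla u|^2$ is a subsolution by (2.1). The maximum principle preserves the first two inequalities. They imply, with $C=C(a,b)$,
\[
\tr\cN\ge-C\ ,\qquad|\nabla u|^2\le C(1+|\cN|)^{1/2}\ .
\]
When we combine (2.1) with (2.3), the term $2C_*|\nabla\nabla u|^2$ absorbs the Hessian part of ${\cal E}$. Substituting $\cM=\cN+C_*|\nabla u|^2{\rm Id}$, we obtain
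\[
(D_t-\Delta)\cN\ \ge\ \cN^2+\cN^\#-C(1+|\cN|)^{3/2}\,{\rm Id}\ . \tag{4.2}
\]

Take $X_1>C$. The third inequality then holds wherever $X\le X_1$, and in particular near infinity. If it fails, there is a first time and a point at which $\tr\cN=\Psi(X)$, and there $X>X_1$. Let $n_1\ge n_2\ge-X$ be the eigenvalues at this point, and let $e$ be a unit eigenvector for $-X$, extended by parallel transport in space and time. The function $P:=\tr\cN-\Psi(-\cN(e,e))$ has a zero minimum there, so $(\partial_t-\Delta)P\le0$.

Put $l:=1+\log(X/X_1)$. At the point, $\Psi'=l-1=(n_1+n_2)/X$ and $|\cN|\le CXl$. By (4.2) and the convexity of $\Psi$,
\begin{align*}
(\partial_t-\Delta)P&\ge\tr(\cN^2+\cN^\#)+\Psi'\,(X^2+n_1n_2)-CX^{3/2}l^{5/2}\\
&=X^2+I/X-CX^{3/2}l^{5/2}\ ,
\end{align*}
where $I:=X(n_1^2+n_1n_2+n_2^2)+n_1n_2(n_1+n_2)$. If $n_2\ge0$, then $I\ge0$. If $-X\le n_2<0$, then
\[
I=(X+n_2)(n_1^2+n_1n_2+n_2^2)-n_2^3\ge0\ .
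\]
Since $l^{5/2}\le C(X/X_1)^{1/2}$, we get $(\partial_t-\Delta)P\ge X^2(1-CX_1^{-1/2})$. This is positive for large $X_1$, a contradiction. \qed

\hd{Proposition 4.2.} {\sl If $\zeta_1$, then $\delta$, are chosen small enough, a cut preserves (4.1).}

\hd{Proof.} The first two inequalities hold at the new points by (3.2). Beyond $\zeta=\zeta_1$ we have $\cM^+\ge ch^{-2}$, so $\cN^+>0$ and the third inequality holds there as well.

On $0<\zeta\le\zeta_1$ we have $f+f'\ll f''\ll1$. Work with $h^{-2}g$, for which $\cM=d\zeta\otimes d\zeta+O(\delta)$ and $\nabla\nabla\zeta=O(\delta)$. The conformal change formula gives, in corresponding orthonormal frames,
\[
\cM^+=e^{2f}\Big[\cM+2f''\big(|d\zeta|^2\,{\rm Id}-d\zeta\otimes d\zeta\big)+O(\delta f'+f'^2)\Big]\ .
\]
An eigenvector for the least eigenvalue of $\cM^+$ is almost orthogonal to $\nabla\zeta$. So both the least eigenvalue and the trace increase by at least $f''$, which is $f''h^{-2}$ in the original scale. Meanwhile $|\nabla u|^2$ increases by at most $3f\delta/h$. Hence $\tr\cN$ does not decrease and $X$ does not increase. \qed

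\bigskip
We shall use (4.1) in the following form. As $K\to\infty$, uniformly on $\{R\le K\}$,
\[
|\Rm|\le CK\ ,\qquad\cM\ge-o(K)\ ,\qquad|\nabla u|^2\le CK^{1/2}\ . \tag{4.3}
\]
Thus blow-up limits are Ricci flows of nonnegative curvature.

\subsection{Bounds on the entropy}

Given $\phi$ with $\int\phi^2=1$ and a Lipschitz function $\vartheta:M\to[0,\pi/2]$, put $\phi_1=\phi\cos\vartheta$, $\phi_2=\phi\sin\vartheta$ and $m_i=\int\phi_i^2$. Then
\[
|\nabla\phi_1|^2+|\nabla\phi_2|^2=|\nabla\phi|^2+\phi^2|\nabla\vartheta|^2\ . \tag{4.4}
\]

\noindent{\bf Lemma 4.3.} {\sl If $\|\phi_2\|_{L^6}^2\le Ke$, then $H_\tau(\phi)\le H_\tau(\phi_1)+\frac14\tau e+C(K)m_2$.}

\hd{Proof.} Since $-\cos^2\vartheta\log\cos^2\vartheta\le\sin^2\vartheta$,
\[
H_\tau(\phi)\le H_\tau(\phi_1)+4m_2+\int\phi_2^2\log\big[(4\pi\tau)^{3/2}\phi^2\big]\ .
\]
The logarithm is at most $\tau|\phi|^{4/3}/(4K)+C(K)$. By H\"older's inequality, $\int\phi_2^2|\phi|^{4/3}\le\|\phi_2\|_{L^6}^2$. \qed

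\hd{Proposition 4.4.} {\sl For asymptotically flat data, $\mu(g,u,\tau)$ is bounded below on bounded intervals of $\tau$. If $M$ is connected, has an end, and $S\ge0$, then $\mu$ is bounded below for all $\tau$ and $\liminf_{\tau\to\infty}\mu(g,u,\tau)\ge0$.}

\hd{Proof.} Put $E_0(\phi)=4\int|\nabla\phi|^2$. The Sobolev inequality gives $\|\phi\|_{L^6}^2\le K(E(\phi)+a+1)$ in general. In the second case it gives $\|\phi\|_{L^6}^2\le KE_0(\phi)\le KE(\phi)$. Both lower bounds follow from Lemma 4.3 with $\vartheta\equiv\pi/2$.

For the limit, fix $\eta>0$. Choose $R_0$ so that $|g_{ij}-\delta_{ij}|+|x||\partial g|\le\eta$ for $|x|\ge R_0$. Choose a compactly supported $\vartheta$, equal to $\pi/2$ inside the spheres $|x|=R_0$, with $|\nabla\vartheta|\le\eta/|x|$. By (4.4) and Hardy's inequality,
\[
E_0(\phi_1)+E_0(\phi_2)\le(1+C\eta)E_0(\phi)\ .
\]
On each end, apply the Euclidean logarithmic Sobolev inequality to $\phi_1(\det g)^{1/4}$. Using Hardy's inequality again, this gives $H_\tau(\phi_1)\le(1+C\eta)\tau E_0(\phi_1)+C\eta$. Also $m_2\le C(\vartheta)E_0(\phi_2)$, by the Sobolev inequality. For large $\tau$, Lemma 4.3 therefore yields
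\[
H_\tau(\phi)\le(1+C\eta)\tau E(\phi)+C\eta\ .
\]
Multiplying $\tau$ by $1+C\eta$ changes $H_\tau$ by $\frac32\log(1+C\eta)$. So $\mu\ge-C\eta$ for large $\tau$, with $C$ independent of $\eta$. \qed

\bigskip
The next estimate uses an exponential weight of Agmon type. Its error is independent of the number of caps, and when $a=0$ it is independent of $\tau$.

\hd{Proposition 4.5.} {\sl There is a universal $C_2>0$ with the following property. Let the pinched data $(M^+,g^+,u^+)$ arise from $(M^-,g^-,u^-)$ by cuts of scale $h$ and discards, where $h$ is small depending on $a$ and $b$. Suppose that every point of $M^+$ with $R\ge1/h$ is $2\eps$-canonical, and that every component of $M^+$ contains a point with $R\le1/(2h)$. Then for all $\tau>0$,
\[
\mu\big(g^+,u^+,(1+h^3)\tau\big)\ge\min\Big\{\mu(g^-,u^-,\tau),\ \frac{\tau}{4h}-C_2\Big\}-h^3(2+a\tau)\ . \tag{4.5}
\]}

\noindent{\bf Proof.} We work on $M^+$. Let ${\cal C}$ be the set of new points. Let $\hat d$ be the distance from ${\cal C}$ in the metric $\max(R,1/h)\,g$, with $\hat d=\infty$ on components that miss ${\cal C}$.

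Consider a minimizing path from ${\cal C}$ to a point with $R\le1/h$, stopped when it first reaches $R=1/h$. By (3.2) and Lemma 3.4(ii), each of its points with $\sqrt{2ZL}\,h<\rho<\sqrt{h/L}$ is the centre of an $\eps_0$-neck. At such points $\log\rho$ changes at rate at most $1/40$ in the conformal metric, by (N1). Therefore
\[
\hat d\ge20\log(1/h)-C\qquad\hbox{on }\{R\le1/h\}\ .
\]
Put $\beta=h^{7/4}$ and
\[
\vartheta:=\frac\pi2\,\frac{(e^{-\hat d/10}-\beta)_+}{1-\beta}\ .
\]
Then $\vartheta=\pi/2$ on ${\cal C}$. For small $h$ its support lies in $\{R>1/h\}$, and there $S\ge\frac9{10}R$ by (4.3). On the support, $|\nabla\vartheta|\le\frac1{10}R^{1/2}(\vartheta+2\beta)$. Since $\vartheta\le\frac\pi2\sin\vartheta$, it follows that
\[
4|\nabla\vartheta|^2\le\tfrac14S\sin^2\vartheta+h^3S_+\ .
\]
For $\int\phi^2=1$ we have $\int S_+\phi^2\le E(\phi)+a$. So (4.4) gives
\[
(1+h^3)E(\phi)+ah^3\ge E(\phi_1)+\tfrac34E(\phi_2)\ . \tag{4.6}
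\]

No point of the support of $\vartheta$ is modelled on a space of constant curvature, since its component would then have $R>1/(2h)$ throughout. By Proposition 3.2(ii), the balls $B(y,c\rho(y))$ about such points have uniformly controlled geometry at their own scale, and we can cover the support by such balls with bounded overlap. Summing their Sobolev inequalities gives $\|\phi_2\|_{L^6}^2\le KE(\phi_2)$ with $K$ universal. Also $E(\phi_2)\ge m_2/(2h)$. Lemma 4.3 and (4.6) now give
\[
(1+h^3)\tau E(\phi)-H_\tau(\phi)+a\tau h^3\ge\tau E(\phi_1)-H_\tau(\phi_1)+m_2\Big(\frac\tau{4h}-C_2\Big)\ .
\]
As $\phi_1$ vanishes on ${\cal C}$, it extends by zero to a test function on $M^-$. Now use (2.5), $m_1+m_2=1$, and $H_{(1+h^3)\tau}(\phi)\le H_\tau(\phi)+2h^3$. \qed

\subsection{Summary: controlled flows}

Fix initial data, pinching constants for them, and $\kappa>0$. The surgery depends on parameters $r\le1$, $\delta$, $D\ge4Z$ and $h$, and we put $\Theta:=2Dh^{-2}$. We call the parameters {\it admissible} if $R<r^{-2}/2$ initially, $\delta\le1/4$ is small enough for the preceding results, $h\le\delta r^2$, and pinching implies
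\[
\cM\ge-\delta h^{-2}\quad\hbox{and}\quad|\nabla u|^2\le\delta h^{-2}\qquad\hbox{wherever }R\le\Theta\ . \tag{4.7}
\]
By (4.3), the last condition holds for all small $h$ once $\delta$ and $D$ are given.

Operations at the same time are performed one after another, and we count the intermediate data as time slices.

\hd{Definition 4.6.} A List flow with surgery, with the given initial data and admissible parameters, is {\it controlled} if:
\begin{enumerate}
\item all cuts are made along cutting necks with parameters $\delta$ and $h$;
\item every slice is pinched and has $R\le\Theta$;
\item every point with $R\ge r^{-2}$ is $2\eps$-canonical;
\item at times without surgery, the metric is $\kappa$-noncollapsed on scales up to $1$.
\end{enumerate}

\noindent A point can be {\it traced back} in time until it reaches its birth or $t=0$. An open set that can be traced back carries a smooth List flow, even across surgery times. By Lemma 3.4(i), the function $\bar\rho:=\max(R,r^{-2})^{-1/2}$ on a controlled flow satisfies
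\[
|\nabla\bar\rho|\le C_1\ ,\qquad|\partial_t\bar\rho^2|\le C_1\ . \tag{4.8}
\]

\section{Regions of large curvature}

In this section all flows are controlled, and sequences of flows have parameters $r_j,\delta_j,D_j,h_j$. We pass to subsequences without changing notation.

\subsection{The evolution of a cap}

\noindent{\bf Lemma 5.1.} {\sl Suppose that $\delta_j\to0$. Let $y_j$ be born in a cap with tip $p_j$ and survive to a slice at which its age is $\theta_jh_j^2$, where $\theta_j\to\theta<1$. Then the flows between these two slices, rescaled by $h_j^{-2}$ and based at $p_j$, converge smoothly to the standard solution on $[0,\theta]$.}

\hd{Proof.} Rescale, and let the birth occur at time $0$. Let $B_j$ be the ball of radius $\delta_j^{-1/2}$ about $p_j$ just after the cut. Stop the flow just before the first later operation that removes a point of $B_j$, or at the given slice if there is none.

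Let $K\ge1$ bound $R$ on the standard solution for $t\le(1+\theta)/2$. By (4.8), a point with $R\le2K$ has $R\le4K$ for a further time $1/(4C_1K)$. We proceed in steps of this length up to the stopping time. At each step we have $R\le4K$ on every fixed ball for large $j$. By (4.7) and Proposition 2.2(ii), the flows subconverge smoothly to a complete Ricci flow of bounded curvature starting at $g_{\rm st}$. By uniqueness this is the standard solution, and that restores the bound $R\le2K$ for the next step. So the convergence holds up to the stopping time.

It remains to show that no operation stops the flow. A discard would remove all of the connected set $B_j$, including $y_j$. By (4.7), lengths grow by a factor at most $e^{3\delta_j}$, so $B_j$ still has diameter $O(\delta_j^{-1/2})$. If a cut removed a point of $B_j$, its $\delta_j$-neck would therefore contain $p_j$. But the sectional curvatures at $p_j$ have a positive lower bound, which is impossible in a $\delta_j$-neck for large $j$. \qed

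\hd{Lemma 5.2.} {\sl There are $c_1,\delta_1>0$ with the following property. If $\delta\le\delta_1$ and $x$ is the centre of an $\eps_0$-neck of scale $\rho\le r/2$, then $B(x,10\rho)$ can be traced back for time $c_1\rho^2$, with $\frac12\le\rho^2R\le2$.}

\hd{Proof.} Take $c_1=\min\{1/(10C_1),1/(8Z)\}$. By (4.8) the curvature bounds hold as long as a point can be traced, so no point reaches $t=0$. Suppose that a point of the ball is born in this interval, for a sequence with $\delta_j\to0$. By (3.2), $\rho_j^2\le4Zh_j^2$, so its age is at most $h_j^2/2$. By Lemma 5.1, $x_j$ converges to a point of the standard solution within distance $30Z$ of the tip, at a time at most $1/2$. This contradicts (N3). \qed

\hd{Lemma 5.3.} {\sl Let $\delta_j\to0$ and $R(x_j)=Q_j>0$, and let $A$ be fixed. Suppose that some $y_j$ in the same slice has $d(x_j,y_j)^2\le A/Q_j$, was born at most $A/Q_j$ earlier, and has had $R\le AQ_j$ ever since. Then the slices, rescaled by $Q_j$ and based at $x_j$, subconverge to a model.}

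\hd{Proof.} Let $\theta_jh_j^2$ be the age of $y_j$, and suppose that $\theta_j\ge\theta$ for infinitely many $j$, where $0<\theta<1$. Then $h_j^{-2}\ge\theta Q_j/A$. At age $\theta h_j^2$, Lemma 5.1 and Proposition 3.2(i) give $R(y_j)\ge ch_j^{-2}/(1-\theta)$. So $c\theta/(1-\theta)\le A^2$, and hence $\limsup\theta_j<1$.

At birth, (3.2) gives $h_j^{-2}\le2ZAQ_j$. So $d(x_j,y_j)/h_j$ is bounded, and Lemma 5.1 applies. \qed

\subsection{Blow-up limits}

\noindent{\bf Lemma 5.4.} {\sl Let $\delta_j\le\delta_1$, $Q_j\to\infty$ and $Q_j\ge r_j^{-2}/2$. If $R(x_j)\le AQ_j$, then $R/Q_j$ is bounded on $B(x_j,AQ_j^{-1/2})$, uniformly in $j$.}

\hd{Proof.} Rescale by $Q_j$. Otherwise there are minimizing segments $\gamma_j$ of bounded length from $x_j$ to points where $R\to\infty$. By (4.8), the functions $\max(R,2)^{-1/2}\circ\gamma_j$ subconverge uniformly to a function that is positive at $0$ and has a first zero $\ell$.

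Let $s<\ell$ be close to $\ell$. For large $j$, Lemma 3.4(ii) shows that $\gamma_j(s)$ is the centre of an $\eps_0$-neck, and Lemma 5.2 applies to it. By Proposition 2.2(ii), the unions of the balls $B(\gamma_j(s),10\rho)$ subconverge smoothly, together with their local backward flows. By (4.3) the limits are Ricci flows of nonnegative curvature. This contradicts Proposition 3.3(iii). \qed

\hd{Proposition 5.5.} {\sl Let $\delta_j\le\delta_1$, and let $Q_j=R(x_j)\to\infty$ with $Q_j\ge r_j^{-2}/2$. Rescale the slices by $Q_j$ and base them at $x_j$.
\begin{enumerate}
\item[(a)] If $\delta_j\to0$, they subconverge smoothly to a model.
\item[(b)] Suppose that $Q_jr_j^2\to\infty$, and that $x_j$ lies on a minimizing segment whose endpoints are at rescaled distance tending to $\infty$. Then they subconverge smoothly to $g_{\rm cyl}$. Moreover, in the original scale, $|\nabla u|^2=o(Q_j^{1/2})$ at bounded rescaled distance from $x_j$.
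\end{enumerate}}

\noindent{\bf Proof.} Place the given slices at time $0$. By (2.4), curvature stays bounded for a fixed initial period, so the rescaled initial times tend to $-\infty$. In case (a) we may assume that, for each $A$, the hypothesis of Lemma 5.3 fails for all large $j$.

\medskip\noindent{\it Step 1: tracing back.} Suppose that $B(x_j,A)$ has been traced back to a time $t\le0$ with $R\le K$, where $K\ge2$. We claim that for large $j$ it can be traced back a further time $c/K$, with $R\le CK$. The curvature bound follows from (4.8), so we need only exclude births. In case (a) they are excluded by our assumption.

In case (b), first let $t=0$. By (4.8), points at bounded distance from $x_j$ have $\rho$ bounded, and so $\rho\le r_j/2$ in the original scale. By Lemma 3.4(ii), those on the segment are centres of $\eps_0$-necks. Their balls of radius $10\rho$ cover $B(x_j,A)$, and Lemma 5.2 applies to each of them. This also shows that the limit constructed below is diffeomorphic to $S^2\times\R$.

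We shall use the claim for $t<0$ only when a complete limit flow on $[t,0]$ is already known. Since that limit has two ends, there are again arbitrarily long minimizing segments passing near $x_j$ at time $t$, and the same argument applies.

\medskip\noindent{\it Step 2: the final slice.} By Lemma 5.4, the curvature is bounded on each ball $B(x_j,A)$. Step 1, Proposition 2.2(ii) and noncollapsing give a complete smooth limit of the time $0$ slices. It has nonnegative curvature, and $du\to0$.

Its curvature is bounded. Otherwise it is noncompact, and the neighbourhoods of Lemma 3.4 at points of large curvature are necks or caps. These contain $2\eps_0$-necks of arbitrarily small scale, contrary to Proposition 3.3(ii). Let $K\ge2$ be a bound for $R$ on this slice.

\medskip\noindent{\it Step 3: the limit is ancient.} Let $\bar s$ be the supremum of those $s$ for which every ball $B(x_j,A)$ can be traced back to time $-s$ for large $j$, with a curvature bound independent of $A$. By Steps 1 and 2, $\bar s>0$. By a diagonal argument we may assume that $\bar s$ does not increase on further subsequences, and that the flows converge on $(-\bar s,0]$. The limit is a complete Ricci flow with nonnegative curvature, bounded on compact time intervals.

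Suppose that $\bar s<\infty$. Hamilton's Harnack inequality \cite{HamHar} gives $R\le k(t):=K\bar s/(t+\bar s)$. Fix a point $x$, and let $d$ be the distance from $x$ at time $t$. By \cite[Lemma 8.3]{P1}, $(\partial_t-\Delta)d\ge-4\sqrt k$ in the barrier sense where $d\ge1$. So
\[
\tilde d:=d+4\int_{-\bar s}^t\sqrt k\ \le\ d+8\bar s\sqrt K
\]
is a supersolution of the heat equation there. Let $\chi$ be a smooth nonincreasing function equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For large $A$, depending only on $K$ and $\bar s$, the function $\chi(\tilde d/A)-C(t+\bar s)/A^2$ is a subsolution, and it is at least $\frac12$ at $(x,0)$. Since $R$ is a nonnegative supersolution, the maximum principle gives
\[
K\ge R(x,0)\ge\tfrac12\min_{\bar B_t(x,A)}R(\cdot,t)\qquad\hbox{for all }t\in(-\bar s,0]\ .
\]
Thus every point of every slice is within distance $A$ of a point with $R\le2K$. Lemma 5.4, applied to the approximating flows, now bounds $R$ uniformly on $(-\bar s,0]$. Step 1 then traces the balls back beyond $-\bar s$, a contradiction.

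So the limit is ancient. It is nonflat and $\kappa$-noncollapsed on all scales, and $R\le K$ by the Harnack inequality. It is therefore a $\kappa$-solution, which proves (a). In case (b) it splits off a line, and so it is the shrinking round cylinder \cite[\S11.3]{P1}, with $R=(1-t)^{-1}$.

\medskip\noindent{\it Step 4: the scalar field in case (b).} The functions $\hat u_j:=Q_j^{1/4}(u-u(x_j))$ solve the heat equation on the rescaled flows. By (4.1) they subconverge smoothly to a solution $\hat u$ on the shrinking cylinder with
\[
|\nabla\hat u|^2\le bR^{1/2}=b\,(1-t)^{-1/2}\ .
\]
Along a Ricci flow, $|\nabla\hat u|^2$ is a subsolution of the heat equation. Applying the maximum principle from time $t\to-\infty$ gives $\nabla\hat u=0$. This is the last assertion of (b). \qed

\hd{Corollary 5.6.} {\sl There are $r>0$ and $\delta_0\in(0,\delta_1]$ with the following property. In every controlled flow with this $r$ and with $\delta\le\delta_0$, each point with $R\ge r^{-2}/2$ is $\eps$-canonical.}

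\hd{Proof.} Counterexamples with $r_j\to0$ and $\delta_j\to0$ would contradict Proposition 5.5(a). \qed

\hd{Corollary 5.7.} {\sl Given $r$ and $\delta\le\delta_1$, there is $D\ge4Z$ such that the following holds in every controlled flow with $h\le1/D$. On a minimizing segment from $\{R\le2r^{-2}\}$ to $\{R\ge Dh^{-2}\}$, each point with $R=h^{-2}$ is the centre of a cutting neck.}

\hd{Proof.} Take counterexamples $x_j$ with $D_j\to\infty$, and rescale by $Q_j=h_j^{-2}$. The distance from $x_j$ to the first endpoint tends to infinity by (4.8), and the distance to the second does so by Lemma 5.4. Proposition 5.5(b) then provides a $\delta$-neck satisfying (3.1). \qed

\section{Proofs of Theorems 1.3 and 1.4}

We write $\mu(t,\tau)$ for $\mu(g(t),u(t),\tau)$.

\hd{Proof of 1.3.} Fix $T$ and pinching constants for the initial data. By Proposition 4.4, the number
\[
A:=1+\max\Big\{C_2,\ -\inf_{\tau\le T+1}\mu(0,\tau)\Big\}
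\]
is finite. Choose, in this order: $\kappa=\kappa(A)$ from Proposition 2.3(ii); $r$ and $\delta\le\delta_0$ from Corollary 5.6; $D$ from Corollary 5.7; and finally $h$, small.

\medskip\noindent{\it The construction.} Run the smooth flow until $\max R=\Theta$. Until then pinching bounds the curvature, so the flow exists. At that time, as long as some component meets both $\{R\le2r^{-2}\}$ and $\{R\ge Dh^{-2}\}$, join these sets by a minimizing segment and cut a neck given by Corollary 5.7. Each cut reduces the finite volume of $\{R\ge r^{-2}\}$ by at least $h^3$, so the process ends. Then discard every component on which $R>2r^{-2}$. Such a component is closed and consists of canonical points, so by Proposition 3.3(i) it is of a permitted type. What remains has $R<\Theta/2$, and we restart the flow.

This works as long as the flow is controlled, and we now check that it is. Pinching is preserved by Propositions 4.1 and 4.2, and $R\le\Theta$ by construction and (3.2).

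\medskip\noindent{\it Noncollapsing.} Suppose that the flow is controlled up to the end of its last surgery before time $t\le T$. By (4.8), consecutive surgery times differ by at least $1/(C_1\Theta)$. Their number $k$ is therefore at most $1+2C_1DTh^{-2}$, and so $kh^3\to0$ as $h\to0$. In particular $(1+h^3)^k\le2$.

Go back from $(t,\tau)$ to time $0$, using Proposition 2.3(i) on the smooth intervals and Proposition 4.5 at the surgery times. The scale parameter stays between $\tau/2$ and $\tau+t$. We obtain
\[
\mu(t,\tau)\ge\min\Big\{\mu(0,\tau_0),\ \frac\tau{8h}-C_2\Big\}-kh^3\big(2+a(\tau+t)\big) \tag{6.1}
\]
for some $\tau_0$ with $(\tau+t)/2\le\tau_0\le\tau+t$. For small $h$ this gives $\mu(t,\tau)\ge-A$ for $\tau\le1$. Hence the flow is $\kappa$-noncollapsed at time $t$.

\medskip\noindent{\it Canonical points.} Consider the stronger property $(*)$ that every point with $R\ge r^{-2}/2$ is $\eps$-canonical. It holds vacuously at $t=0$. It survives discards, and it survives cuts by Lemma 3.5. If $(*)$ holds at some time of a smooth interval, then condition 3 of Definition 4.6 holds for a short time afterwards. Likewise, if $(*)$ holds at all earlier times of the interval, then condition 3 holds at the limiting time. In both cases Corollary 5.6 restores $(*)$.

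So the flow is controlled on all of $[0,T]$, with finitely many surgeries, and (i) and (ii) hold. The data at time $T$ are again asymptotically flat. Repeating the construction on successive intervals, with new parameters, gives a flow for all time. \qed

\hd{Proof of 1.4.} Now $a=0$, and $S\ge0$ is preserved.

\medskip\noindent{\it Step 1: almost maximal entropy gives decay.} We claim that for each $\eta>0$ there is $\omega\in(0,1/5)$ with the following property. If a smooth asymptotically flat List flow starting at time $T$ has $\mu(T,\tau)\ge-\omega$ for all $\tau$, then it is immortal and
\[
\Phi\le\eta/(t-T)\ . \tag{6.2}
\]
Otherwise, take counterexamples with $\omega_j\to0$. Let $t_j$ be the first time at which $(t-T)\max\Phi=\eta$, and rescale so that $t_j-T=1$. The entropy bound persists by Proposition 2.3(i), so the flows are noncollapsed. Based at maximum points, the slices at time $t_j$ subconverge to complete data with bounded curvature, with $\Phi=\eta$ at the base point, and with $\mu\ge0$ for all $\tau$. This contradicts Proposition 2.3(iii). So (6.2) holds, and Proposition 2.2(i) gives immortality.

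\medskip\noindent{\it Step 2: the surgeries cease.} Fix $\eta$, to be chosen in Step 3 depending only on $\sigma$, and the corresponding $\omega$. By Proposition 4.4 there is $T_*$ such that $\mu(0,\tau)\ge-\omega/2$ for $\tau\ge T_*/2$. Carry out the construction above with $T=T_*+1$, and put $\tau_1:=r^2/(4L)$. Since $a=0$, the error in (6.1) does not depend on $\tau$. So for small $h$,
\[
\mu(t,\tau)\ge-\omega\qquad\hbox{for }T_*\le t\le T\hbox{ and }\tau\ge\tau_1\ . \tag{6.3}
\]

Suppose that a cut is made at a time $t\in[T_*,T]$. Just before the first such cut, there is a minimizing segment from $\{R\le2r^{-2}\}$ to $\{R\ge Dh^{-2}\}$. It contains a point with $R=4Lr^{-2}$, which by Lemma 3.4(ii) is the centre of an $\eps_0$-neck. Then (N2) gives $\mu(t,\tau_1)\le-1/5$, contrary to (6.3).

So only discards occur in $[T_*,T]$, and they do not decrease $\mu$. Hence
\[
\mu(T,\tau)\ge\mu(T_*,\tau+1)\ge-\omega\qquad\hbox{for all }\tau>0\ .
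\]
By Step 1, the flow continues smoothly for all $t\ge T$ and satisfies (6.2). This bound, with (6.1) and Proposition 4.4, also shows that $\mu(t,\tau)$ is bounded below uniformly in $t$ and $\tau$. So the flow is uniformly noncollapsed on all scales.

If the smooth flow is immortal, choose $h$ so small that it does not reach $R=\Theta$ on $[0,T]$. Then no surgery takes place.

\medskip\noindent{\it Step 3: convergence.} Let $3/(2+\sigma)<p<3/2$, so that $p>1$. On compact time intervals $\Phi=O(|x|^{-2-\sigma})$, and so $\Phi\in L^p$. By (2.4) and $S\ge0$,
\[
\frac d{dt}\int\Phi^p\le C\max\Phi\int\Phi^p\ , \tag{6.4}
\]
with $C$ universal. By (6.2), $\int\Phi^p=O(t^{C\eta})$. For large $t$, the flow on $[t/2,t]$ has curvature $O(1/t)$ and is noncollapsed at scale $\sqrt t$. The parabolic mean value inequality for (2.4) then gives
\[
\max\Phi(t)^p\le C't^{-3/2}\sup_{[t/2,t]}\int\Phi^p\ . \tag{6.5}
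\]
Fix one such $p$, and choose $\eta$ so that $3/2-C\eta>p$. Then $\max\Phi$ is integrable in time. By (6.4), $\int\Phi^p$ is now bounded for every $p$ in the stated range, and (6.5) gives $\Phi=O(t^{-3/(2p)})$. Letting $p$ approach $3/(2+\sigma)$ proves (1.2).

By Shi's estimates for (2.4), all derivatives of $\cT$ decay at least as fast. So $g(t)$ and $u(t)$ converge uniformly and smoothly, to a complete flat metric and a locally constant function. The limit metric is noncollapsed on all scales, so each component is Euclidean $\R^3$. No operation affects the ends, and therefore there are exactly $N$ components. \qed

\begin{thebibliography}{99}
\bibitem{AJ} MT Anderson and JL Jauregui, {\it Embeddings, immersions and the Bartnik quasi-local mass conjectures}, Ann Henri Poincar\'e 20 (2019).
\bibitem{Bartnik} R Bartnik, {\it New definition of quasilocal mass}, Phys Rev Lett 62 (1989).
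\bibitem{BBM} L Bessi\`eres, G Besson and S Maillot, {\it Ricci flow on open 3-manifolds and positive scalar curvature}, Geom Topol 15 (2011).
\bibitem{BR} R Buzano and M Rupflin, {\it Smooth long-time existence of harmonic Ricci flow on surfaces}, J London Math Soc 95 (2017).
\bibitem{CZ1} B-L Chen and X-P Zhu, {\it Ricci flow with surgery on four-manifolds with positive isotropic curvature}, J Differential Geom 74 (2006).
\bibitem{CZ2} B-L Chen and X-P Zhu, {\it Uniqueness of the Ricci flow on complete noncompact manifolds}, J Differential Geom 74 (2006).
\bibitem{DM} X Dai and L Ma, {\it Mass under the Ricci flow}, Commun Math Phys 274 (2007).
\bibitem{DS} C Dong and A Song, {\it Stability of Euclidean 3-space for the positive mass theorem}, Invent Math 239 (2025).
\bibitem{GOW} L Gulcev, TA Oliynyk and E Woolgar, {\it On long-time existence for the flow of static metrics with rotational symmetry}, arXiv:0911.2037.
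\bibitem{HamHar} RS Hamilton, {\it The Harnack estimate for the Ricci flow}, J Differential Geom 37 (1993).
\bibitem{HamForm} RS Hamilton, {\it The formation of singularities in the Ricci flow}, Surveys in Differential Geometry II (1995).
\bibitem{HamPIC} RS Hamilton, {\it Four-manifolds with positive isotropic curvature}, Commun Anal Geom 5 (1997).
\bibitem{HI} G Huisken and T Ilmanen, {\it The inverse mean curvature flow and the Riemannian Penrose inequality}, J Differential Geom 59 (2001).
\bibitem{Ivey} T Ivey, {\it Ricci solitons on compact three-manifolds}, Differential Geom Appl 3 (1993).
\bibitem{KL} B Kleiner and J Lott, {\it Notes on Perelman's papers}, Geom Topol 12 (2008).
\bibitem{Li} Y Li, {\it Ricci flow on asymptotically Euclidean manifolds}, Geom Topol 22 (2018).
\bibitem{List} B List, {\it Evolution of an extended Ricci flow system}, Commun Anal Geom 16 (2008).
\bibitem{LS} J Lott and N \v Se\v sum, {\it Ricci flow on three-dimensional manifolds with symmetry}, Comment Math Helv 89 (2014).
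\bibitem{MT} J Morgan and G Tian, {\it Ricci flow and the Poincar\'e conjecture}, Clay Math Monographs 3 (2007).
\bibitem{Muller} R M\"uller, {\it Ricci flow coupled with harmonic map flow}, Ann Sci \'Ec Norm Sup\'er 45 (2012).
\bibitem{OW} TA Oliynyk and E Woolgar, {\it Asymptotically flat Ricci flows}, arXiv:math/0607438.
\bibitem{P1} G Perelman, {\it The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.
\bibitem{P2} G Perelman, {\it Ricci flow with surgery on three-manifolds}, arXiv:math/0303109.
\bibitem{Wang} B Wang, {\it The local entropy along Ricci flow, Part A: the no-local-collapsing theorems}, Cambridge J Math 6 (2018).
\bibitem{WZ} G Wang and Y Zhang, {\it Stability of the Riemannian positive mass theorem in all dimensions}, arXiv:2609.01540.
\bibitem{Zhang} QS Zhang, {\it Strong noncollapsing and uniform Sobolev inequalities for Ricci flow with surgeries}, Pacific J Math 239 (2009).
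\end{thebibliography}

\end{document}
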